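\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\veps}{\varepsilon}
\newcommand{\Wb}{\overline{W}}
\newcommand{\Poi}{\mathcal{P}}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Stability of Point Spectrum]{Sharp Decay Rates for the\\ Stability of Point Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a perturbation $W$ of a half-line Schr\"odinger operator must decay in order to preserve localization, for an arbitrary bounded background with positive Lyapunov exponent. The exponent is preserved at a.e.\ energy if $W$ decays like some negative power of $\ln n$. Pure point spectrum is preserved for a.e.\ boundary condition if $W$ decays like some negative power of the iterated logarithm $\log^* n$. Neither rate can be weakened. Without the Lyapunov hypothesis, even trace class is not enough: an $\ell^1$ perturbation of a bounded potential can turn dense point spectrum into purely singular continuous spectrum for a.e.\ boundary condition.
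\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Our subject is the stability of localization for the half-line operators
\begin{equation}\label{1.1}
(Hu)(x)=-u''(x)+V(x)u(x)
\end{equation}
on $L^2(0,\infty)$ and
\begin{equation}\label{1.2}
(Hu)(n)=u(n+1)+u(n-1)+V(n)u(n)
\end{equation}
on $\ell^2(\{1,2,\dots\})$. \emph{All potentials in this paper are real and bounded.} We write $H_\theta$, $\theta\in[0,\pi)$, for the operator with boundary condition $u(0)\cos\theta+u'(0)\sin\theta=0$, and $\rho_\theta$ for its spectral measure. In the discrete case $u(1)$ replaces $u'(0)$, and $H_{\pi/2}$ acts on $\{2,3,\dots\}$.

Let $\vec u(n)$ be the column vector $(u'(n),u(n))$ in the continuum case and $(u(n+1),u(n))$ in the discrete case. The transfer matrix $T_n(z)=T_n(z;V)$ takes $\vec u(0)$ to $\vec u(n)$ for solutions of $Hu=zu$. In both cases $n$ is an integer.

\smallskip
\noindent{\bf Definition.} $P(V)$ is the set of $E\in\bbR$ at which $Hu=Eu$ has a nonzero square integrable solution. $L(V)$ is the set of $E$ at which no solution is subordinate in the sense of Gilbert--Pearson \cite{GP}. $S(V)$ consists of the remaining energies.

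\smallskip
On $P$, $S$, and $L$, the measure $\rho_\theta$ is pure point, singular continuous, and absolutely continuous, respectively \cite{GP,DRSS,KLS}. By spectral averaging, a set of Lebesgue measure zero has $\rho_\theta$-measure zero for a.e.~$\theta$. So these three sets, taken modulo null sets, determine the spectral type for a.e.\ boundary condition. Exceptional boundary conditions must be allowed, since for generic $\theta$ there are no eigenvalues in the interior of the spectrum \cite{Go,DMS}.

Let $V=V_0+W$. Del Rio, Simon, and Stolz \cite{DRSS} observed that a compactly supported $W$ does not change the three sets. Kiselev, Last, and Simon \cite{KLS} asked what decay of $W$ can replace compact support. For $L$, integrability suffices by trace class scattering theory. For $P$, they proved invariance when $\int|W(x)|e^{Ax}\,dx<\infty$ for every $A$. They also considered the following property, which is the usual source of point spectrum.

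\smallskip
\noindent{\bf Definition.} $\Lambda(V)$ is the set of $E\in\bbR$ with Lyapunov behavior, that is, for which
\begin{equation}\label{1.3}
\gamma(E;V)=\lim_{n\to\infty}\frac1n\ln\|T_n(E;V)\|
\end{equation}
exists. $\Lambda_+(V)$ is the subset where $\gamma>0$.

\smallskip
By Ruelle's theorem \cite{Ru}, at each $E\in\Lambda_+(V)$ some solution decays at the exponential rate $\gamma$, so $\Lambda_+(V)\subset P(V)$. Lyapunov behavior survives exponentially decaying perturbations (\cite{Ru}, \cite[Theorem~1.9]{KLS}). The appendix of \cite{KLS} raises the question of what happens under nonintegrable perturbations, and treats $W\in L^2$ under extra assumptions on the unperturbed solutions.

We answer this question with no extra assumptions. The results of \cite{KLS} hold energy by energy, whereas ours discard a null set of energies. This costs nothing for a.e.\ boundary condition, and it allows far slower decay. Put
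\[
\Wb(n)=\frac1n\int_0^n|W(x)|\,dx\qquad\text{or}\qquad \Wb(n)=\frac1n\sum_{j=1}^n|W(j)|.
\]
The first two theorems hold in both the continuum and the discrete case.

\begin{theorem}\label{T1.1}
Suppose $\Wb(n)=O((\ln n)^{-a})$ for some $a>0$. Then $\Lambda(V_0)$ and $\Lambda(V_0+W)$ differ by a null set, and $\gamma(E;V_0+W)=\gamma(E;V_0)$ a.e.\ on them. In particular, for a.e.~$\theta$ the perturbed operator has pure point spectrum in $\Lambda_+(V_0)$, and its eigenfunctions there decay at the rate $\gamma(E;V_0)$.
\end{theorem}

Point spectrum itself needs much less. Let $\log^*n$ be the number of times $\ln$ must be applied to $n$ to reach a number that is at most $1$.

\begin{theorem}\label{T1.2}
Suppose $\Wb(n)=O((\log^*n)^{-a})$ for some $a>0$. Then a.e.\ $E\in\Lambda_+(V_0)$ belongs to $P(V_0+W)$, with a solution that decays faster than any power. In particular, for a.e.~$\theta$ the perturbed operator has pure point spectrum in $\Lambda_+(V_0)$.
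\end{theorem}

\noindent{\it Remarks.} 1. Theorem~\ref{T1.2} covers $|W(n)|\le C/\ln\ln\cdots\ln n$ with any fixed number of logarithms.

\smallskip
2. If $V_\omega$ is ergodic, then $\Lambda(V_\omega)$ has full measure for a.e.~$\omega$, by the subadditive ergodic theorem and Fubini's theorem. For such $\omega$ the theorems apply to all admissible $W$, including those that depend on $\omega$. One example is the almost Mathieu potential $2\lambda\cos2\pi(\alpha n+\omega)$ with $|\lambda|>1$ and any irrational $\alpha$.

\smallskip
3. For analytic quasi-periodic potentials on the whole line, Damanik, Li, You, and Zhou \cite{DLYZ} proved that localization for a.e.\ frequency persists under exponentially decaying perturbations. For independent random potentials with a regular density, any fixed bounded potential may be added \cite{DSS}. For general backgrounds, potential theory controls the upper limit in \eqref{1.3} through the density of states, which decaying perturbations do not affect \cite{CS,Si}. The upper limit alone does not give point spectrum.

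\medskip
The two rates are exactly the right ones.

\begin{theorem}\label{T1.3}
Consider the discrete case. Let $J=[3,4]$ and let $g$ be a positive nonincreasing sequence.
\begin{enumerate}
\item[(i)] Suppose there is no $a>0$ with $g(n)=O((\ln n)^{-a})$. Then there are $V_0$ and $W$, with $|W|\le g$, such that a.e.\ $E\in J$ lies in $\Lambda_+(V_0)$, while
\[
\liminf_{n\to\infty}\frac1n\ln\|T_n(E;V_0+W)\|=0\quad\text{for every }E\in J.
\]
\item[(ii)] Suppose there is no $a>0$ with $g(n)=O((\log^*n)^{-a})$. Then one can arrange in addition that, for every $\theta$, the spectrum of the perturbed operator contains $J$ and is purely singular continuous there.
\end{enumerate}
\end{theorem}

So, in the discrete case, the bound $|W|\le g$ preserves Lyapunov exponents a.e.\ for all backgrounds \emph{if and only if} $g=O((\ln n)^{-a})$ for some $a>0$. It preserves point spectrum on $\Lambda_+$ for all backgrounds \emph{if and only if} $g=O((\log^*n)^{-a})$ for some $a>0$.

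It remains to ask whether $\Lambda_+(V_0)$ can be replaced by $P(V_0)$. The natural guess is that, modulo null sets, $P$ and $S$ are at least invariant under integrable perturbations, as $L$ is. This is false.

\begin{theorem}\label{T1.4}
Consider the discrete case and let $J=[3,4]$. There are a bounded $V_0$ and a $W\ge0$, with $\|W\|_{\ell^1}$ as small as desired, such that a.e.\ $E\in J$ lies in
\[
P(V_0)\cap S(V_0+W).
\]
Thus, for a.e.~$\theta$, the spectrum in $J$ is dense pure point for $V_0$ and purely singular continuous for $V_0+W$.

Given $\Phi\ge0$ with $\Phi(0)=0$ and $\Phi(u)=o(u\ln(1/u))$ as $u\downarrow0$, one can also have $\sum_n\Phi(W(n))<\infty$.
\end{theorem}

We do not address how much more than summability is sufficient for a general background, and we construct examples only in the discrete case.

The positive results rest on the behavior of $n^{-1}\ln|D_n(E+i\eta)|$, where $D_n$ is the Dirichlet determinant. This quantity does not feel $W$ when $\eta\gg\Wb(n)$. It is also convex in $\ln\eta$, and Lyapunov behavior of $V_0$ then lets us replace $\eta$ by any fixed power of $\eta$. The last step, down to the real axis, costs $O(\eta)$ in $L^1(dE)$. These costs must be summed over the scales to be tested. Up to length $n$, a power of $\ln n$ many scales suffice for the exponent, and about $\log^*n$ suffice for square integrability.

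Section~\ref{s2} contains the convexity argument, and Section~\ref{s3} deduces Theorems~\ref{T1.1} and~\ref{T1.2}. Theorem~\ref{T1.3} is proved in Section~\ref{s4} and Theorem~\ref{T1.4} in Section~\ref{s5}. The Appendix solves an inverse problem needed in Section~\ref{s5}.

\section{A Convexity Lemma}\label{s2}

Let $\varphi(\cdot,z)$ be the solution with $\vec\varphi(0)=(1,0)$. Let $H_n$ be the Dirichlet restriction of $H$ to $(0,n)$, or to $\{1,\dots,n\}$, and let $G_n(x,y;z)$ be the kernel of $(H_n-z)^{-1}$. Define
\[
D_n(z)=\varphi(n,z)\qquad\text{or}\qquad D_n(z)=\varphi(n+1,z)=\det(z-H_n)
\]
in the two cases, and
\[
\Gamma_n(z)=\Gamma_n(z;V)=\frac1n\ln|D_n(z)|.
\]
The zeros of $D_n$ are the eigenvalues $E_j$ of $H_n$. Since $V$ is bounded,
\begin{equation}\label{2.1}
|D_n(z)|\le\|T_n(z)\|,\qquad 0\le\frac1n\ln\|T_n(z)\|\le C_1(1+|z|^{1/2}).
\end{equation}
In the continuum case $|E_j-(\pi j/n)^2|\le\|V\|_\infty$. In both cases, therefore, a bounded interval contains $O(n)$ eigenvalues. We write $\Poi_\eta(E)=\pi^{-1}\eta/(E^2+\eta^2)$.

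\begin{lemma}\label{L2.1}
Let $I$ be a compact interval, $E\in I$, and $0<\eta\le1$. With $C$ independent of $n$, $E$, and $\eta$, the following hold.
\begin{enumerate}
\item[(i)] $\Gamma_n(E+i\eta)$ is an increasing convex function of $\ln\eta$, it is at least $\Gamma_n(E)$, and
\[
\int_I[\Gamma_n(E+i\eta)-\Gamma_n(E)]\,dE\le C\eta.
\]
\item[(ii)] $|\Gamma_n(E+i\eta;V_0+W)-\Gamma_n(E+i\eta;V_0)|\le C\,\Wb(n)/\eta$.
\item[(iii)] $\Gamma_n(E+i\eta)\le\big(\Poi_\eta*\frac1n\ln\|T_n\|\big)(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) $D_n$ is a polynomial or an entire function of order $\frac12$, so it is a genus zero product over its zeros. Each function $\ln|E-E_j+i\eta|$ is increasing and convex in $\ln\eta$, and
\[
\Gamma_n(E+i\eta)-\Gamma_n(E)=\frac1n\sum_j\frac12\ln\Big(1+\frac{\eta^2}{(E-E_j)^2}\Big).
\]
Each term of the sum has integral $\pi\eta$ over $\bbR$. We use this for the $O(n)$ eigenvalues within distance $1$ of $I$. The others contribute at most $|I|\eta^2\sum\operatorname{dist}(E_j,I)^{-2}\le Cn\eta^2$ to the integral of the sum.

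(ii) For the potential $V_0+tW$, $0\le t\le1$, variation of parameters gives
\[
\frac{d}{dt}\ln D_n(z)=\int_0^nW(x)G_n(x,x;z)\,dx,
\]
with a sum in the discrete case. So it suffices to show $|G_n(x,x;E+i\eta)|\le C/\eta$. This is clear in the discrete case. In the continuum case, let $b=1+\|V_0\|_\infty+\|W\|_\infty$. Then $|E_j-E-i\eta|^{-1}\le C\eta^{-1}(E_j+b)^{-1}$. The eigenfunction expansion gives $|G_n(x,x;E+i\eta)|\le C\eta^{-1}G_n(x,x;-b)$, and $G_n(x,x;-b)\le\frac12$.

(iii) $\Gamma_n$ is subharmonic and is bounded above by $C_1(1+|z|^{1/2})$. By the Phragm\'en--Lindel\"of principle, it is dominated in the upper half-plane by the Poisson integral of its boundary majorant $n^{-1}\ln\|T_n\|$.
\end{proof}

The next lemma says that, at a.e.\ energy, transfer matrices can lose only a power of $n$. The Borel--Cantelli step is the one used by Kirsch, Molchanov, and Pastur \cite{KMP}.

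\begin{lemma}\label{L2.2}
For a.e.\ $E$ there is $C$ such that, for all large $n$ and all $m\le n$,
\begin{equation}\label{2.2}
\|T_m(E)\|\le Cn^6|D_n(E)|\le Cn^6\|T_n(E)\|.
\end{equation}
\end{lemma}

\begin{proof}
The points of a bounded interval within $n^{-3}$ of an eigenvalue of $H_n$ have measure $O(n^{-2})$. Hence, for a.e.\ $E$, $\|(H_n-E)^{-1}\|\le n^3$ for all large $n$.

Let $\chi$ be the solution that obeys the Dirichlet condition at the right end and has $\|\vec\chi(n)\|=1$. Then $|\chi(0)|=|D_n|$ and
\[
|G_n(x,y;E)|=|\varphi(x)\chi(y)|/|D_n|\qquad(x\le y).
\]
As $V$ is bounded, the Cauchy data of a solution at a point are comparable to its $L^2$ norm on any nearby unit interval (or pair of adjacent sites). Taking $y$ near the right end, we find $\|\vec\varphi(m)\|\le Cn^3|D_n|$ for $0\le m\le n$. In particular, $1\le Cn^3|D_n|$. Taking $x$ near the left end, we find $\|\vec\chi(m)\|\le Cn^3|\chi(0)|$.

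A solution with $\|\vec u(0)\|=1$ has the form $u=u(0)\chi/\chi(0)+c\,\varphi$, and the last bound at $m=0$ shows $|c|\le Cn^3$. So $\|\vec u(m)\|\le Cn^3+Cn^6|D_n|\le Cn^6|D_n|$.
\end{proof}

\begin{theorem}\label{T2.3}
Let $n_k\to\infty$, and suppose $\Wb(n_k)=O(k^{-a})$ for some $a>0$. Then, for a.e.\ $E\in\Lambda(V_0)$,
\[
\lim_{k\to\infty}\frac1{n_k}\ln\|T_{n_k}(E;V_0+W)\|=\gamma(E;V_0).
\]
\end{theorem}

\begin{proof}
We may suppose $a\le1$. Write $\gamma(E)=\gamma(E;V_0)$, and write $\Gamma_n^0$ and $\Gamma_n$ for the functions belonging to $V_0$ and $V_0+W$. Let $f=\gamma$ on $\Lambda(V_0)$ and $f(E)=C_1(1+|E|^{1/2})$ elsewhere. By Lemma~\ref{L2.1}(iii), \eqref{2.1}, and Fatou's lemma,
\[
\limsup_{n\to\infty}\Gamma_n^0(E+i\eta)\le(\Poi_\eta*f)(E).
\]
For a.e.\ $E\in\Lambda(V_0)$, the right side tends to $\gamma(E)$ as $\eta\downarrow0$, and $\Gamma^0_n(E)\to\gamma(E)$ by Lemma~\ref{L2.2}. Fix such an $E$. By monotonicity in $\eta$,
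\begin{equation}\label{2.3}
\Gamma^0_{n_k}(E+i\eta_k)\to\gamma(E)\quad\text{whenever }\eta_k\downarrow0.
\end{equation}

Put $f_k(t)=\Gamma_{n_k}(E+ik^{-t})$. By \eqref{2.3} and Lemma~\ref{L2.1}(ii), $f_k(t)\to\gamma(E)$ for $0<t<a$. Since $f_k$ is convex and nonincreasing,
\[
0\le f_k(a/2)-f_k(2)\le\frac8a\,[f_k(a/4)-f_k(a/2)]\to0.
\]
Hence $\Gamma_{n_k}(E+ik^{-2})\to\gamma(E)$.

By Lemma~\ref{L2.1}(i), for every compact $I$,
\[
\int_I\sum_k[\Gamma_{n_k}(E+ik^{-2})-\Gamma_{n_k}(E)]\,dE\le C\sum_kk^{-2}<\infty.
\]
The terms are nonnegative, so they tend to zero a.e. Thus $\Gamma_{n_k}(E)\to\gamma(E)$ for a.e.\ $E\in\Lambda(V_0)$. Lemma~\ref{L2.2}, applied to $V_0+W$, completes the proof.
\end{proof}

\section{Stability of Lyapunov Behavior and of Point Spectra}\label{s3}

In this section $T_n=T_n(E;V_0+W)$ and $\gamma=\gamma(E;V_0)$. The matrices $T_{n+1}T_n^{-1}$ have determinant $1$ and are bounded uniformly in $n$.

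\begin{proof}[Proof of Theorem~\ref{T1.1}]
Take $n_k=\lceil\exp\sqrt k\,\rceil$. Then $\Wb(n_k)=O(k^{-a/2})$, so Theorem~\ref{T2.3} applies. For $n_k\le n\le n_{k+1}$,
\[
\big|\ln\|T_n\|-\ln\|T_{n_k}\|\big|\le C(n_{k+1}-n_k)=o(n_k).
\]
So a.e.\ $E\in\Lambda(V_0)$ lies in $\Lambda(V_0+W)$, with the same exponent. The reverse inclusion follows by perturbing $V_0+W$ by $-W$. Ruelle's theorem and spectral averaging give the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
Let $n_1$ be large and $n_{k+1}=\lfloor\exp\sqrt{n_k}\rfloor$. Then $n_{k+2}\ge e^{n_k}$, so $\log^*n_k\ge(k-1)/2$ and $\Wb(n_k)=O(k^{-a})$. Let $E\in\Lambda_+(V_0)$ satisfy the conclusions of Theorem~\ref{T2.3} and of Lemma~\ref{L2.2} for $V_0+W$. If $n$ is large and $n_k\le n\le n_{k+1}$, then $n_k\ge(\ln n)^2$, and so
\begin{equation}\label{3.1}
\|T_n\|\ge cn^{-6}\|T_{n_k}\|\ge cn^{-6}\exp\big(\tfrac12\gamma(\ln n)^2\big).
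\end{equation}

We now use Ruelle's argument in the form given in \cite[Section~8]{LS}. Let $v_n$ be a real unit vector with $\|T_nv_n\|=\|T_n\|^{-1}$. Then
\[
|\sin\angle(v_n,v_{n+1})|\,\|T_{n+1}\|\le\|T_{n+1}v_n\|\le C\|T_n\|^{-1}.
\]
With a suitable choice of signs, $\|v_{n+1}-v_n\|\le C\|T_n\|^{-2}$, so $v_n$ converges to a unit vector $v$. By \eqref{2.2},
\[
\|T_nv\|\le\|T_n\|^{-1}+C\|T_n\|\sum_{m\ge n}\|T_m\|^{-2}\le C\sum_{m\ge n}\frac{m^6}{\|T_m\|}.
\]
By \eqref{3.1}, this decays faster than any power of $n$.
\end{proof}

\section{Optimality of the Rates}\label{s4}

From here on we consider only the discrete case. For $E\in J=[3,4]$, write
\[
E=2\cosh\kappa,\qquad s=s(E)=2\sinh\kappa=\sqrt{E^2-4},\qquad A_v=\begin{pmatrix}E-v&-1\\1&0\end{pmatrix}.
\]
Both $e^\kappa$ and $s$ lie in $[2,4]$. We will use the following case of a theorem of Last and Simon \cite{LS} (see also \cite{Re}): if $V$ vanishes on arbitrarily long intervals, then the absolutely continuous spectrum is contained in $[-2,2]$.

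Our potentials vanish except at isolated sites, which we call wells. In the background the wells are slightly detuned from one another. The perturbation tunes them, creating a narrow band, and successive bands sweep across $J$.

\begin{proof}[Proof of Theorem~\ref{T1.3}]
In case (i) let $n_k=k!$. In case (ii) let $n_1=2$ and $n_{k+1}=2^{n_k^2}$. For $n\le n_{2K+2}$ we have $\ln n\le CK^2$ in case (i), and $\log^*n\le CK$ in case (ii). Since $g$ is monotone, the hypothesis implies that $g(n_{2K})$ is not $O(K^{-a})$ for any $a>0$. So there are integers $K_j\ge10$ with $K_{j+1}\ge2K_j$ and
\[
\delta_j:=K_j^{-1/j}\le g(n_{2K_j}).
\]
Put $b_j=\lfloor\frac12\ln K_j\rfloor$. Then
\begin{equation}\label{4.1}
b_j\to\infty,\qquad \ln(1/\delta_j)=o(b_j).
\end{equation}

For $K_j\le k<2K_j$, place wells at those sites $n_k+b_j,n_k+2b_j,\dots$ that do not exceed $n_{k+1}$. At such a site $n$, set
\[
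V(n)=v_k:=2k/K_j,\qquad V_0(n)=v_k+\delta_j\omega_n,
\]
where the $\omega_n$ are independent and uniform on $[0,1]$. Elsewhere $V=V_0=0$. Then $W=V-V_0$ obeys $|W|\le g$.

\smallskip
\emph{The background.} Fix $E\in J$. Since $\|A_0^m\|\le Ce^{\kappa m}$ and the wells have density zero, $\|T_n(E;V_0)\|\le e^{\kappa n+o(n)}$. For a lower bound, let $\xi_n=\varphi(n+1)-e^{-\kappa}\varphi(n)$. Then $\xi_0=1$ and
\[
\xi_n=(e^\kappa-V_0(n)r_n)\,\xi_{n-1},\qquad r_n=\varphi(n)/\xi_{n-1}.
\]
Here $r_n$ depends only on the earlier $\omega$'s, and almost surely no $\xi_n$ vanishes. Let $n$ be a well. If $|r_n|\le\frac15$, then $|e^\kappa-V_0(n)r_n|\ge1$. Otherwise, conditionally on the past, $e^\kappa-V_0(n)r_n$ is uniform on an interval of length at least $\delta_j/5$. In either case the conditional expectation of $|e^\kappa-V_0(n)r_n|^{-1/2}$ is at most $7\delta_j^{-1/2}$. By \eqref{4.1},
\[
\mathbb E\,|\xi_n|^{-1/2}\le e^{-\kappa n/2+o(n)}.
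\]
Chebyshev's inequality and the Borel--Cantelli lemma give $\liminf n^{-1}\ln|\xi_n|\ge\kappa$ almost surely. By Fubini's theorem, we can fix $\omega$ so that $\gamma(E;V_0)$ exists and equals $\kappa>0$ for a.e.\ $E\in J$.

\smallskip
\emph{The perturbed potential.} Let $E\in J$ be arbitrary. For each $j$, pick $k\in[K_j,2K_j)$ with $|v_k-s|\le2/K_j$. On $(n_k,n_{k+1}]$ the potential $V$ has period $b=b_j$, and
\[
\operatorname{tr}(A_{v_k}A_0^{b-1})=e^{b\kappa}\Big(1-\frac{v_k}s\Big)+e^{-b\kappa}\Big(1+\frac{v_k}s\Big).
\]
Since $e^{b\kappa}\le K_j^{\ln2}$, the trace lies in $[-1,1]$ for large $j$. By the Cayley--Hamilton theorem, all powers of the period matrix then have norm at most $C^b$. As $b\le n_k$,
\begin{equation}\label{4.2}
\|T_n(E;V)\|\le C^{n_k}\qquad(n_k\le n\le n_{k+1}).
\end{equation}
This holds for infinitely many $k$. Taking $n=n_{k+1}$ shows, in both cases, that the lower limit in (i) is zero.

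In case (ii), \eqref{4.2} also gives $\sum_n\|T_n(E;V)\|^{-2}=\infty$. Since $\|\vec u(n)\|\ge\|\vec u(0)\|/\|T_n\|$, no nonzero solution is in $\ell^2$; this is the criterion of Simon and Stolz \cite{SS}. Hence $J$ lies in the essential spectrum and contains no eigenvalue, for any $\theta$. By the Last--Simon theorem, it carries no absolutely continuous spectrum either.
\end{proof}

\section{Instability under Summable Perturbations}\label{s5}

Here is the mechanism behind Theorem~\ref{T1.4}. Take $N$ wells whose resonant energies run through $J$ in increasing order, and raise each by $\delta/N$. The Dirichlet solution at energy $E$ is reduced by a factor $N^{-c\delta}$ by the time the resonances reach $E$, and the later wells undo this. The same logarithmic divergence of ordered partial sums underlies Kolmogorov's divergent Fourier series and the examples of \cite{MTT,De}.

To detect the temporary change, we follow each well with a long interval of constant potential, a \emph{trap}. In front of the trap we put a \emph{filter}. It ensures that the trap matters only near the resonant energy of that well, and that the solution has a prescribed size there. Filters are provided by the next result, which is proved in the Appendix. We write $e_j$ for the standard basis vectors.

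\begin{proposition}\label{P5.1}
There are absolute constants $M\ge10$ and $C$ with the following property. Let $f$ be positive and continuous on $[-M,M]$. Then there are a smooth real function $\alpha$ on $[0,\pi]$, numbers $c_n\to\infty$, and, for each large $n$, a potential on $\{1,\dots,n\}$ bounded by $M+32$, such that $Q(E)=\det(E-H_n)$ obeys
\begin{equation}\label{5.1}
\tfrac12|Q(E)|\le c_nf(E)\,|\cos(n\vartheta-\alpha(\vartheta))|\le2|Q(E)|
\end{equation}
for $E=M\cos\vartheta$, $0\le\vartheta\le\pi$, and
\begin{equation}\label{5.2}
\int_J\|(H_n-E)^{-1}e_j\|^{1/2}\,dE\le C\qquad(1\le j\le n).
\end{equation}
\end{proposition}

All potentials below are bounded by $M+32$. Constants are absolute unless a dependence on $E$ is shown.

\subsection*{Herglotz estimates}
If $F$ is a Herglotz function, then $(-iF)^{\pm1/2}$ has argument in $[-\frac\pi4,\frac\pi4]$. Its real part is a positive harmonic function. This gives Kolmogorov's inequality for the boundary values:
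\begin{equation}\label{5.3}
\int|F(E)|^{\pm1/2}\,\Poi_{\Ima z}(E-\Real z)\,dE\le\sqrt2\,|F(z)|^{\pm1/2}.
\end{equation}
Call $F$ \emph{tame} if $|F(i)|^{\pm1}$ are bounded by an absolute constant. For tame $F$, \eqref{5.3} and the Herglotz representations of $F$ and $-1/F$ give
\begin{equation}\label{5.4}
\int_J|F|^{\pm1/2}\,dE\le C,\qquad|F(z)|^{\pm1}\le\frac C{\Ima z}
\end{equation}
for $\Real z\in J$ and $0<\Ima z\le1$. Diagonal Green's functions of finite or infinite intervals are tame.

The spectral projection of $A_0$ for the eigenvalue $e^\kappa$ is
\[
\Pi=\frac1s\binom{e^\kappa}{1}\begin{pmatrix}1&-e^{-\kappa}\end{pmatrix}.
\]

\begin{lemma}\label{L5.2}
Let $x_\nu\ge1$ be a sequence of sites, and let $Y_\nu$ be the transfer matrix across an interval of at least two sites starting at $x_\nu+1$. For a.e.\ $E\in J$ and all large $\nu$, the vector $y=\vec\varphi(x_\nu)$ obeys
\[
\|\Pi y\|\ge\nu^{-4}\|y\|,\qquad\|Y_\nu y\|\ge\nu^{-4}\|Y_\nu\|\,\|y\|.
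\]
\end{lemma}

\begin{proof}
The vector $y$ is a multiple of $(r,1)$, where $r=\varphi(x_\nu+1)/\varphi(x_\nu)$ is Herglotz, $\Ima r(i)\ge1$, and $|r(i)|\le C$. Each row of $Y_\nu$ is a multiple of $(1,m)$, where $m$ is the diagonal Green's function at $x_\nu+1$ of an interval starting there. The rows of $\Pi$ have the same form, with the free half-line function $m=-e^{-\kappa}$. In each case $m$ is Herglotz and $|m(i)|\le1$. For $E\in J$,
\[
\frac{(r+m)^2}{(1+r^2)(1+m^2)}=\frac1{1+F^2},\qquad F=-\frac1{r+m}+\frac1{r^{-1}+m^{-1}}.
\]
The function $F$ is Herglotz and $|F(i)|\le C$. By \eqref{5.3}, $|F|\le\nu^3$ outside a subset of $J$ of measure $C\nu^{-3/2}$. Now apply the Borel--Cantelli lemma.
\end{proof}

\subsection*{The construction}
Fix $0<\veps<1$. For $t=1,2,\dots$, choose $0<\delta_t\le\veps4^{-t}$ so small that $\Phi(u)\le t^{-3}u\ln(1/u)$ for $0<u\le\delta_t$. Set
\begin{equation}\label{5.5}
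N_t=\lceil2^{8t/\delta_t}\rceil,\qquad w_t=\delta_t/N_t.
\end{equation}
Number the pairs $(t,k)$, $0\le k<N_t$, lexicographically by $\nu=1,2,\dots$. For the pair numbered $\nu$, write $N=N_t$ and
\[
I_\nu=\Big[3+\frac kN,\,3+\frac{k+1}N\Big],\qquad v_\nu=s\Big(3+\frac kN\Big).
\]
Let $I_\nu'$ be the interval with the same center and twice the length. Let $z_\nu$ be that center plus $i/N$.

The potential $V_0$ is a concatenation of units, defined inductively. Unit $\nu$ has three parts.

\smallskip
\emph{The resonator} consists of $\nu$ zeros, one well of height $v_\nu$, and $\nu$ more zeros. Let $x$ be its last site.

\smallskip
\emph{The filter} occupies $x+1,\dots,x_\nu$, where $x_\nu=x+n$ and $n$ is fixed below. Choose $\sigma>0$ so that $Z_\nu=\{E\in J:|\varphi(x,E)|<\sigma\}$ has measure at most $2^{-\nu}$. Choose a continuous $p\ge1$ with $p=1$ on $I_\nu$ and $p=N^{10}$ off $I'_\nu$. The filter is the potential of Proposition~\ref{P5.1} for
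\[
f(E)=p(E)/\max(|\varphi(x,E)|,\sigma).
\]
Let $r=\varphi(x+1)/\varphi(x)$, and let $m$ be the diagonal Green's function of the filter at its first site. Then $\varphi(x_\nu+1)=\varphi(x)\,Q\,(r+m)$. So, for real $E$,
\[
R_\nu(E):=\|\vec\varphi(x_\nu)\|=|\varphi(x)\,Q\,F_1F_2|,
\]
where $F_1=r+m$ and $F_2=i-\varphi(x_\nu)/\varphi(x_\nu+1)$ are tame Herglotz functions.

\smallskip
\emph{The trap} consists of
\[
\ell_\nu=\big\lceil4^{-t}c_n^2\,|F_1(z_\nu)F_2(z_\nu)|^2\big\rceil
\]
sites with potential $3$. Transfer matrices within a trap are bounded uniformly for $E\in J$.

\smallskip
By \eqref{5.4}, $\ell_\nu\to\infty$ as $n\to\infty$. We fix $n$ so large that the following hold.
\begin{enumerate}
\item[(a)] $\ell_\nu\ge e^{\nu^2}$.
\item[(b)] The averages of $|\cos(n\vartheta-\alpha(\vartheta))|^{-1/2}$ over $E\in I_\nu'$ and over $E\in J$ are at most $C$.
\item[(c)] However the potential is continued, the Green's function $G$ of the Dirichlet half-line operator obeys $|G(y,y;z_\nu)|\le C$ for $y=x_\nu,x_\nu+1$.
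\end{enumerate}
For (c), note that $|G(y,y;z)|\le1/\Ima m_+(z)$, where $m_+$ is the $m$-function of $[y+1,\infty)$. As $\ell_\nu\to\infty$, $m_+(z_\nu)$ tends to the free $m$-function at $z_\nu-3$, uniformly in the continuation. The imaginary part of this limit is bounded below by an absolute constant.

By \eqref{5.1}, for $E\in J\setminus Z_\nu$ we have, up to absolute constant factors,
\begin{equation}\label{5.6}
\frac{R_\nu(E)}{\sqrt{\ell_\nu}}\asymp2^t\,p(E)\,|\cos(n\vartheta-\alpha(\vartheta))|\,\Big|\frac{F_1(E)}{F_1(z_\nu)}\Big|\,\Big|\frac{F_2(E)}{F_2(z_\nu)}\Big|.
\end{equation}
Almost every $E$ lies in only finitely many $Z_\nu$.

Finally, let $W=w_t$ at the well of each unit $(t,k)$, and $W=0$ elsewhere. Then $\|W\|_{\ell^1}=\sum\delta_t<\veps$. Since $\delta_t\ln(1/w_t)\le Ct$, we also have $\sum_n\Phi(W(n))\le C\sum t^{-2}<\infty$.

\begin{proof}[Proof of Theorem~\ref{T1.4}]
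\emph{Step 1: a.e.\ $E\in J$ lies in $P(V_0)$.} For a.e.\ $E$, the function $\psi(y)=G(1,y;E+i0)$, with $\psi(0)=-1$, is a solution, and $\varphi(y)\psi(y)=G(y,y)$. The numbers $\varphi(y)\psi(y+1)$ and $\varphi(y+1)\psi(y)$ differ by $1$, and their product is $G(y,y)G(y+1,y+1)$. Hence $X_\nu:=\sqrt{\ell_\nu}\,\|\vec\psi(x_\nu)\|$ obeys
\[
X_\nu\le\frac{2\sqrt{\ell_\nu}}{R_\nu}\big(1+|G(x_\nu,x_\nu)|+|G(x_\nu+1,x_\nu+1)|\big).
\]

Insert \eqref{5.6}, raise to the power $\frac18$, and apply H\"older's inequality to four factors: the inverse cosine, the two ratios $|F_j(z_\nu)/F_j(E)|$, and the Green's function factor. On $I'_\nu$, the square root of each factor has bounded average, by (b), (c), and \eqref{5.3} with $z=z_\nu$. On $J\setminus I'_\nu$, we use (b) and \eqref{5.4} instead, together with $|F_1(z_\nu)F_2(z_\nu)|/p(E)\le CN^{-8}$. The two regions give the same bound, so
\[
\int_{J\setminus Z_\nu}X_\nu^{1/8}\,dE\le C\,2^{-t/8}N_t^{-1}.
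\]
This is summable in $\nu$. So $\sum X_\nu^{1/8}$, and hence $\sum X_\nu^2$, is finite a.e.

The norm of $\psi$ on trap $\nu$ is at most $CX_\nu$. By (a), its norm on resonator $\nu+1$ is at most $C^\nu e^{-\nu^2/2}X_\nu$. On filter $\nu$, with Dirichlet operator $H_n$,
\[
\psi=-(H_n-E)^{-1}\big(\psi(x)e_1+\psi(x_\nu+1)e_n\big).
\]
We have just seen that both coefficients decay superexponentially in $\nu$. By \eqref{5.2} and the Borel--Cantelli lemma, $\|(H_n-E)^{-1}e_j\|\le\nu^4$ for $j=1,n$, for a.e.\ $E$ and large $\nu$. Thus $\psi\in\ell^2$ for a.e.\ $E\in J$.

\smallskip
\emph{Step 2: comparison of the Dirichlet solutions.} A tilde will refer to $V_0+W$. We have $A_0^\nu=e^{\nu\kappa}(\Pi+O(4^{-\nu}))$ and $\Pi A_v\Pi=e^\kappa(1-v/s)\Pi$. So a resonator with a well of height $v$ has transfer matrix
\begin{equation}\label{5.7}
A_0^\nu A_vA_0^\nu=e^{(2\nu+1)\kappa}\big[(1-v/s)\Pi+O(4^{-\nu})\big].
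\end{equation}
Put
\[
\tau_\nu=\frac{s-v_\nu-w_t}{s-v_\nu}.
\]
For a.e.\ $E$, the numerator and denominator never vanish, and both exceed $\nu^{-2}$ in modulus for large $\nu$. We apply Lemma~\ref{L5.2} at the entrances of the resonators, for both potentials, and at the entrances of the filters, for $V_0$.

Let $y_\nu,\tilde y_\nu$ be the Cauchy data of $\varphi,\tilde\varphi$ on entering resonator $\nu$. Let $y'_\nu,\tilde y'_\nu$ be the data on leaving it. For large $\nu$, define $\beta_\nu$ by $\Pi\tilde y_\nu=\beta_\nu\Pi y_\nu$. By \eqref{5.7} and the lemma,
\[
\tilde y'_\nu=\beta_\nu\tau_\nu\big(y'_\nu+O(\nu^64^{-\nu})\|y'_\nu\|\big).
\]
The filter and the trap are the same for both potentials. Crossing the filter multiplies the relative error by at most $\nu^4$. Crossing the trap multiplies it by at most $C$, and applying $\Pi$ afterwards by at most $C\nu^4$. Therefore, for large $\nu$,
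\[
\tilde R_\nu\le2|\beta_\nu\tau_\nu|R_\nu,\qquad\beta_{\nu+1}=\beta_\nu\tau_\nu\big(1+O(\nu^{14}4^{-\nu})\big).
\]
It follows that, for a.e.\ $E\in J$ and large $\nu$,
\begin{equation}\label{5.8}
\tilde R_\nu\le C(E)\,R_\nu\prod_{\mu\le\nu}|\tau_\mu|.
\end{equation}

\smallskip
\emph{Step 3: the product.} Note that $1\le ds/dE\le2$ on $J$. For fixed $t$, the intervals $[v_{(t,k)},v_{(t,k)}+w_t]$ are therefore disjoint. Their union $B_t$ has measure $\delta_t$, and
\[
\ln\prod_{k=0}^{N_t-1}|\tau_{(t,k)}|=\operatorname{p.v.}\int_{B_t}\frac{dv}{v-s}.
\]
This is a Hilbert transform, with norm $\pi\sqrt{\delta_t}$ in $L^2(ds)$. These norms are summable. So the complete products for $t'<t$ together contribute at most $C(E)$ to \eqref{5.8}, for a.e.\ $E$.

Given $E$ and $t$, let $\nu=(t,k)$ be the unit with $E\in I_\nu$. For $j<k$,
\[
\frac1{N_t}\le s-v_{(t,j)}\le\frac{2(k+1-j)}{N_t},\qquad\text{so}\qquad0<\tau_{(t,j)}\le\exp\Big(-\frac{\delta_t}{2(k+1-j)}\Big).
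\]
Also $|\tau_\nu|\le1$ unless $s-v_\nu<w_t/2$. That exception occurs on a subset of $J$ of measure at most $\delta_t$, which is summable. Finally, if $E>3$, then $k\ge2\sqrt{N_t}$ for large $t$. Hence, for a.e.\ $E$ and large $t$,
\begin{equation}\label{5.9}
\prod_{\mu\le\nu}|\tau_\mu|\le C(E)\Big(\frac{k+2}2\Big)^{-\delta_t/2}\le C(E)N_t^{-\delta_t/4}\le C(E)4^{-t},
\end{equation}
where the last inequality is \eqref{5.5}.

\smallskip
\emph{Step 4: a.e.\ $E\in J$ lies in $S(V_0+W)$.} By \eqref{5.3} and the Schwarz inequality, the product of the two ratios in \eqref{5.6} exceeds $2^t$ on at most a fraction $C2^{-t/4}$ of $I_\nu$. By the Borel--Cantelli lemma, for a.e.\ $E$ and large $t$, the unit $\nu=(t,k)$ with $E\in I_\nu$ satisfies $R_\nu\le C4^t\sqrt{\ell_\nu}$. Combining this with \eqref{5.8} and \eqref{5.9}, we obtain
\[
\tilde R_\nu\le C(E)\sqrt{\ell_\nu}.
\]

A bound of the same form holds for the Cauchy data of $\tilde\varphi$ throughout trap $\nu$. If $u$ is a solution independent of $\tilde\varphi$, constancy of the Wronskian gives $\|\vec u\|\ge c\,\ell_\nu^{-1/2}$ at each of the $\ell_\nu$ sites of that trap, with $c>0$ independent of $t$. So $u\notin\ell^2$. The solution $\tilde\varphi$ is itself in $\ell^2$ for only countably many $E$. Thus $P(V_0+W)\cap J$ is a null set.

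Since $V_0+W$ vanishes on arbitrarily long intervals, $L(V_0+W)\cap J$ is a null set as well. So a.e.\ $E\in J$ lies in $S(V_0+W)$. In particular, $J$ lies in the essential spectrum, which is the same for both potentials. Spectral averaging gives the assertions about $H_\theta$.
\end{proof}

\section{Appendix: Potentials with Prescribed Determinant}\label{s6}

We prove Proposition~\ref{P5.1} by combining Bernstein--Szeg\H{o} polynomials with the inverse KAM method of Craig \cite{Cr} and P\"oschel \cite{Po}. The next lemma is a finite-matrix version of P\"oschel's theorem. We give the proof because uniformity in $n$ is essential.

\begin{lemma}\label{L6.1}
There is an absolute constant $\mu$ with the following property. Suppose the real numbers $d_1,\dots,d_n$ obey $|d_j-d_l|\ge\mu|j-l|^{-2}$ for $j\ne l$. Then there is a potential on $\{1,\dots,n\}$, with $|V(j)-d_j|\le32$, such that $H_n$ has eigenvalues $d_1,\dots,d_n$ and
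\begin{equation}\label{6.1}
\|(H_n-E)^{-1}e_j\|\le2\sum_l\frac{e^{-|j-l|}}{|d_l-E|}.
\end{equation}
\end{lemma}

\begin{proof}
On real $n\times n$ matrices use the submultiplicative norms
\[
|B|_m=\sum_ke^{(1+2^{-m})|k|}\max_j|B_{j,j+k}|,\qquad m=0,1,\dots,\infty.
\]
They decrease in $m$ and dominate the operator norm. Let $D=\diag(d_j)$, and let $\Delta$ be $H_n$ with zero potential. We construct diagonal matrices $K_m$ and invertible matrices $U_m$ with
\begin{gather*}
U_m^{-1}(D+K_m+\Delta)U_m=D+B_m,\\
|B_m|_m\le15\cdot16^{-m},\qquad|U_m^{\pm1}-1|_m\le\tfrac15.
\end{gather*}
We start from $K_0=0$, $U_0=1$, and $B_0=\Delta$.

On diagonal matrices, the map $Z\mapsto\diag(U_m^{-1}ZU_m)$ is within $(6/5)^2-1<\frac12$ of the identity. So there is a diagonal $Z$, with $|Z|_m\le2|B_m|_m$, such that $R=U_m^{-1}ZU_m+B_m$ has zero diagonal. Moreover $|R|_m\le4|B_m|_m$.

Let $X_{jl}=R_{jl}/(d_l-d_j)$ for $j\ne l$, and $X_{jj}=0$. Since $k^2e^{-2^{-m-1}|k|}\le4^{m+1}$,
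\[
|X|_{m+1}\le\mu^{-1}4^{m+1}|R|_m\le240\,\mu^{-1}4^{-m}.
\]
By construction, $(D+R)(1+X)=(1+X)D+RX$. We therefore put
\[
K_{m+1}=K_m+Z,\qquad U_{m+1}=U_m(1+X),\qquad B_{m+1}=(1+X)^{-1}RX.
\]
Then $|B_{m+1}|_{m+1}\le C\mu^{-1}64^{-m}$. The norms of the successive $X$'s have sum at most $C/\mu$, so $|U_{m+1}^{\pm1}-1|_{m+1}\le C/\mu$. For large $\mu$, this closes the induction.

In the limit, $H_n:=D+K+\Delta=UDU^{-1}$, where $\|K\|\le30\sum16^{-m}=32$ and $|U^{\pm1}|_\infty\le\frac65$. Now \eqref{6.1} follows from $(H_n-E)^{-1}=U(D-E)^{-1}U^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P5.1}]
By the Weierstrass and Fej\'er--Riesz theorems, there is a real polynomial $q$, with $q(0)>0$ and no zeros in the closed unit disk, such that $|q(e^{i\vartheta})|$ is within a factor $2$ of $f(M\cos\vartheta)$. Write $q(e^{i\vartheta})=|q(e^{i\vartheta})|e^{i\alpha(\vartheta)}$, with $\alpha$ smooth and $\alpha(0)=\alpha(\pi)=0$. For $n>\deg q$,
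\[
\Real\big(e^{-in\vartheta}q(e^{i\vartheta})\big)=|q(e^{i\vartheta})|\cos(n\vartheta-\alpha(\vartheta))
\]
is a polynomial of degree $n$ in $E=M\cos\vartheta$. Multiplying it by $c_n=2(M/2)^n/q(0)$ gives a monic polynomial $Q$ that obeys \eqref{5.1}.

If also $n>\max|\alpha'|$, the phase $n\vartheta-\alpha(\vartheta)$ increases from $0$ to $n\pi$ with derivative at most $2n$. So $Q$ has $n$ real zeros $E_j=M\cos\vartheta_j$, with $|\vartheta_j-\vartheta_l|\ge\pi|j-l|/(2n)$. On $[0,\pi]$ we have $|\cos\vartheta-\cos\vartheta'|\ge2\pi^{-2}|\vartheta-\vartheta'|^2$, and hence
\[
|E_j-E_l|\ge\frac{M|j-l|^2}{2n^2}.
\]

It remains to reorder the zeros. Let $\iota(j)$ be the rank of the fractional part $\{j\sqrt2\}$ among $\{\sqrt2\},\dots,\{n\sqrt2\}$. Since $\sqrt2$ has bounded partial quotients, neighboring points of this set are at most $C/n$ apart, while $|\{j\sqrt2\}-\{l\sqrt2\}|\ge c/|j-l|$. Therefore $|\iota(j)-\iota(l)|\ge c'n/|j-l|$. The numbers $d_j=E_{\iota(j)}$ thus obey
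\[
|d_j-d_l|\ge c''M|j-l|^{-2},
\]
with $c''>0$ absolute. Fix $M=\max(10,\mu/c'')$. Lemma~\ref{L6.1} gives a potential bounded by $M+32$ whose determinant is $Q$, and \eqref{6.1} implies \eqref{5.2}.
\end{proof}

\end{document}
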